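# Manipulating Copeland and Llull elections: the two missing cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open problems on coalitional manipulation. First, weighted manipulation of Llull's rule (Copeland¹) is solvable in polynomial time for every fixed number of candidates, and is fixed-parameter tractable in that number. Polynomial time was previously known for at most four candidates. Second, unweighted manipulation of the standard Copeland rule, which gives half a point for a tie, is NP-complete. This holds for every fixed number k ≥ 2 of manipulators, already with k + 3 other voters. One half was the only tie value whose complexity was unknown.

## 1. Introduction

### The problem

A vote is a linear order of m candidates and has a positive integer weight, written in binary. The *margin* μ(a,b) is the weight of the votes ranking a above b minus the weight of those ranking b above a. Candidate a *defeats* b if μ(a,b) > 0, and they *tie* if μ(a,b) = 0.

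For rational α ∈ [0,1], the rule Copeland^α gives a candidate one point for each opponent it defeats and α points for each tie. The standard Copeland rule has α = 1/2. Llull's rule has α = 1.

In the *manipulation problem* we are given the weighted votes of n sincere voters, the weights of k manipulators, and a candidate p. We ask whether the manipulators can vote so that p has a highest score (the *co-winner model*) or the strictly highest score (the *unique-winner model*). The problem is *unweighted* if all weights are 1.

All versions are in NP. Moving p to the top of a vote neither lowers p's score nor raises any other score. We therefore assume throughout that the manipulators rank p first.

### Best previous results

**Weighted votes, few candidates.** Conitzer, Sandholm and Lang [2] proved NP-completeness for the standard rule with four candidates. Faliszewski, Hemaspaandra and Schnoor classified the three-candidate case for every α, finding Llull's rule easy [6]. They later gave a polynomial-time algorithm for Llull's rule with four candidates [8]. For each fixed m ≥ 5, only a pseudopolynomial algorithm was known [8].

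**Unweighted votes, many candidates.** The problem is in P for one manipulator [1]. Faliszewski, Hemaspaandra and Schnoor proved NP-completeness for two manipulators, first for α ∉ {0, 1/2, 1} [6] and then for α ∈ {0,1} [7]. The standard value α = 1/2 was left open, and the exception persists in later work [3, §3.2; 9, Corollary 18].

To my knowledge, neither question has been resolved since.

### New results

Both theorems hold in both winner models.

**Theorem 1.** *Consider weighted Copeland^α manipulation with m candidates. Suppose that α = 1, or that the total weight of all voters is odd. In polynomial time one can partition the manipulators into at most K = 2^{O(m² log m)} blocs such that, if a solution exists, then one exists in which the members of each bloc cast identical votes.*

*Hence the problem is solvable in time (m!)^K · poly(input length). In particular, it is in P for every fixed m.*

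**Theorem 2.** *Fix k ≥ 2 and n ≥ k + 3. Unweighted Copeland^{1/2} manipulation with k manipulators and n sincere voters is NP-complete. If n + k is odd, the same holds for every α.*

For example, the standard rule is NP-hard to manipulate with seven voters, two of whom are manipulators. No pairwise ties can occur in such an election. With boundedly many candidates, by contrast, Theorem 1 shows that ties are the only source of hardness.

### Techniques

Our proofs have parallels in the work of Faliszewski, Hemaspaandra and Hemaspaandra on a different problem, weighted control by adding or deleting voters [5].

Their algorithm for few candidates [5, Theorem 3.1] groups voters into boundedly many types and sorts each type by weight. An exchange argument then puts a solution into a normal form specified by counts, which avoids any subset-sum search. In one step (Lemma 4) we apply a similar exchange to the unknown votes of a successful coalition. In their setting a heavier voter is always at least as useful as a lighter one. That fails here, so our exchanges can damage the solution, and the main new step repairs the damage.

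Their hardness proof [5, Theorem 3.12] shows that an easy degree-constrained problem becomes hard when some points move in indivisible bundles. For Theorem 2 we create a comparable all-or-nothing choice without weights, using only the transitivity of votes.

We also use three classical devices: reversing a directed cycle to preserve degrees, the argument behind the "standard example" in poset dimension [4], and McGarvey's pairs of almost opposite votes [10]. The proofs are self-contained, apart from the NP-completeness of SAT and Partition.

## 2. Few candidates: proof of Theorem 1

Assume m ≥ 3, since smaller cases are trivial. Call the r = m − 1 candidates other than p *rivals*. A *profile* P assigns a ranking of the rivals to each manipulator. We write μ_P for the resulting margins, sincere votes included, and w_u for the weight of manipulator u.

Under either hypothesis of the theorem, a candidate's score is m − 1 minus the number of candidates that defeat it. All comparisons involving p are already determined. We can therefore compute integers θ(c) such that a profile is successful exactly when

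> every rival c is defeated by at least θ(c) rivals.

### 2.1 The algorithm

Put

$$E=\binom r2,\qquad s=2(E+1)^2,\qquad K=s+r!\,s\,(E+1)^{E+1}.$$

Suppose there are at least K manipulators. Let Z consist of the s lightest, breaking ties arbitrarily. Choose distinct u, v ∈ Z as follows.

* **Case A.** If some weight occurs at least E + 2 times in Z, choose two members of Z with that weight.
* **Case B.** Otherwise choose the two heaviest members of Z. In this case Z contains at least s/(E+1) = 2E + 2 distinct weights.

**Proposition 3.** *If a successful profile exists, then one exists in which u and v vote identically.*

Given the proposition, we may replace u and v by one manipulator of weight w_u + w_v. This changes neither the answer nor the total weight. We repeat until fewer than K manipulators remain, which takes polynomial time and defines the blocs. We then try all of the at most (r!)^K profiles. So Theorem 1 follows from Proposition 3.

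To prove the proposition, fix a successful profile P. By pigeonhole, some ranking π is cast by a set H of at least s(E+1)^{E+1} manipulators outside Z. Let η be the total weight of Z.

Write each of the E pairs of rivals as e = (a,b), with a above b in π, and put μ(e) = μ(a,b). A ranking *inverts* e if it puts b above a. We repeatedly use the following fact.

> (∗) Changing a vote of weight w from π to σ lowers μ(e) by 2w if σ inverts e, and otherwise leaves μ(e) unchanged.

### 2.2 Making u and v agree

**Lemma 4.** *There is a profile P′ that agrees with P outside Z, in which u and v both vote π, and such that for every pair e:*

1. *μ_P(e) ≤ μ_{P′}(e) ≤ μ_P(e) + 2η;*
2. *if μ_P(e) < 0, then μ_{P′}(e) ≠ 0.*

*Proof.* We change only votes in Z, so the upper bound in (1) always holds.

First change every vote in Z to π. We will then restore some of the original votes. By (∗), the lower bound in (1) holds as long as each member of Z casts either π or its original vote.

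Suppose a pair e violates (2). Its current margin, 0, exceeds μ_P(e). So some member of Z currently votes π but originally inverted e. Restore that member's vote. The margin of e becomes negative, and by (∗) it stays negative under further restorations. After at most E restorations, both (1) and (2) hold.

Call a member of Z *exceptional* if it currently does not vote π. There are at most E exceptional members. Suppose u is exceptional, with vote σ. Let Y be the set of nonexceptional members of Z ∖ {u,v}. Then |Z ∖ Y| ≤ E + 1.

Exchanging the votes of u and some y ∈ Y adds 2(w_u − w_y) to the margin of each pair inverted by σ. It changes no other margin.

* In Case A, some y ∈ Y has w_y = w_u. Choose it, so that no margin changes.
* In Case B, Y contains at least E + 1 distinct weights, all at most w_u. For each pair inverted by σ, at most one value of w_y makes the new margin zero. Choose y avoiding these at most E values.

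In both cases (1) and (2) are preserved, u now votes π, and the number of exceptional members is unchanged. If v is exceptional, treat it in the same way. This does not affect u's vote. ∎

The profile P′ may be unsuccessful. We repair it by changing votes in H only.

### 2.3 An orientation lemma

In an oriented simple graph on the rivals, call an arc a → b *forward* if a is above b in π, and *backward* otherwise.

**Lemma 5.** *For every orientation O of a simple graph on the rivals, there is an orientation O′ of the same graph, with the same indegrees, in which every directed cycle has at least two backward arcs.*

*Proof.* Among the orientations with these indegrees, choose one with the fewest forward arcs. A directed cycle has length at least three. If it had at most one backward arc, reversing it would preserve all indegrees and reduce the number of forward arcs. ∎

Consequently, the forward arcs of O′ together with any one backward arc form an acyclic digraph. Some ranking therefore agrees with all of those arcs.

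### 2.4 Repairing the profile

List H in nondecreasing order of weight. From the start of this list, cut off consecutive *levels* 0, 1, …, E. Level j consists of E disjoint *groups* of s(E+1)^j manipulators each, one group for each pair of rivals. There are enough manipulators, because

$$\sum_{j=0}^{E}E\,s\,(E+1)^j=s\big((E+1)^{E+1}-1\big)\le |H|.$$

Let λ_j be the least weight of a group in level j, and let Λ_j be the total weight of level j.

Every member of H is at least as heavy as every member of Z, so λ_0 ≥ η. If j < E and w is the largest individual weight in level j, then

$$\Lambda_j\le E\,s\,(E+1)^j w<s\,(E+1)^{j+1}w\le\lambda_{j+1}.$$

Thus the E + 1 intervals [2λ_j, 2Λ_j] are pairwise disjoint. One of them contains none of the E numbers μ_{P′}(e). Fix such a level j, and write λ = λ_j and Λ = Λ_j. Then η ≤ λ ≤ Λ, and every pair e is of exactly one of three kinds:

* *nonpositive*, if μ_{P′}(e) ≤ 0;
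* *close*, if 0 < μ_{P′}(e) < 2λ;
* *far*, if μ_{P′}(e) > 2Λ.

Consider the graph of close pairs. Orient each edge from winner to loser **in the original profile P**, orienting ties arbitrarily. Call this orientation O, and take O′ from Lemma 5.

For each pair e that is a backward arc of O′, choose a ranking σ_e that agrees with this arc and with all forward arcs of O′. Let the level-j group belonging to e vote σ_e in place of π. Call the resulting profile P″. By (∗), every pair e satisfies

$$\mu_{P'}(e)-2\Lambda\le\mu_{P''}(e)\le\mu_{P'}(e).$$

We compare P″ with P on each kind of pair.

*Far pairs.* We have μ_P(e) ≥ μ_{P′}(e) − 2η > 0 and μ_{P″}(e) > 0. The outcome is the same in P and P″.

*Nonpositive pairs.* By Lemma 4(1), μ_P(e) ≤ 0. If μ_P(e) = 0, the pair produced no defeat in P. If μ_P(e) < 0, then μ_{P′}(e) < 0 by Lemma 4(2), so μ_{P″}(e) < 0. Every defeat that such a pair produced in P is therefore preserved.

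*Close pairs.* No σ_e inverts a forward arc of O′, so these pairs keep their positive margins. A pair that is a backward arc is inverted by its own group, which has weight at least λ. By (∗), its margin becomes negative. So the outcomes on close pairs in P″ are exactly those given by O′. Since O′ and O have the same indegrees, each rival suffers at least as many defeats on close pairs in P″ as in P.

Altogether, each rival suffers at least as many defeats in P″ as in P. Hence P″ is successful. Since u, v ∉ H, both still vote π. This proves Proposition 3 and Theorem 1. ∎

### 2.5 The resulting dichotomy

**Corollary 6.** *Fix m ≥ 4 and either winner model. Weighted Copeland^α manipulation with m candidates is in P if α = 1, and is NP-complete if α < 1.*

*Proof.* The case α = 1 is Theorem 1. Hardness for α < 1 is the familiar Partition argument of [2, 6], included for completeness. Let the manipulators' weights be a Partition instance with sum 2W.

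For the co-winner model, take sincere votes a > b > p and b > a > p, each of weight W. Then p scores 2α. If a and b tie, both score 2α. Otherwise one of them scores 1 + α > 2α.

For the unique-winner model, append a candidate c to the bottom of both votes. Then p scores 1 + 2α, and each of a and b at least ties c. If a and b do not tie, one of them scores at least 1 + 2α. If they tie and all manipulators rank c second, the scores of a, b, c are 3α, 3α, 2α, all below 1 + 2α.

In both models, success is possible exactly when the manipulators can make a and b tie. This is possible exactly when their weights split evenly.

To reach m candidates, append dummies to the bottom of both sincere votes. Add two further votes of weight W that rank the original candidates in opposite orders and put the dummies last. Every original candidate then defeats every dummy, so the answer is unchanged. ∎

## 3. The standard rule: proof of Theorem 2

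We reduce from SAT. Let φ have t ≥ 1 clauses, each a nonempty set of literals. Let deg(ℓ) be the number of clauses containing the literal ℓ. We first encode φ as a problem about k rankings, and then realize that problem as an election. Notation in this section is independent of Section 2.

### 3.1 Contests and quotas

The set X of *core candidates* is divided into *blocks*. Each block consists of *challengers* and *incumbents*.

* The block of variable i has challengers A_i = {x_i, ¬x_i, z_{i,1}, …, z_{i,k−1}} and incumbents B_i = {y_{i,1}, …, y_{i,k−1}, b_{i,1}, …, b_{i,t}}.
* The block of clause c has one challenger, also called c. It has one incumbent o_{c,ℓ} for each ℓ ∈ c, called an *occurrence* of ℓ.

There is a *contest* between each challenger and each incumbent of the same block. There is also a contest between each literal and each of its occurrences. Thus every contest has one challenger and one incumbent.

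Given k rankings of X, the challenger *takes* a contest if all k rankings put it above the incumbent. Otherwise the incumbent takes the contest. The other participant *concedes* it. Let conc(u) be the number of contests that u concedes.

Define quotas by

$$\theta(u)=\begin{cases}k&\text{if }u\in B_i\text{ for some }i,\\ \deg(u)&\text{if }u\text{ is a literal},\\ 1&\text{otherwise.}\end{cases}$$

If δ(u) denotes the number of contests involving u, then θ(u) ≤ δ(u).

**Lemma 7.** *The formula φ is satisfiable if and only if there are k rankings of X with conc(u) ≥ θ(u) for all u ∈ X.*

*Proof.* Suppose first that the quotas are met. Each member of B_i has k + 1 contests, so it takes at most one.

We claim that at most k members of A_i concede a contest to a member of B_i. Suppose a ∈ A_i concedes to b ∈ B_i. Some ranking puts b above a. That ranking also puts b above its lowest member a′ of A_i, so b takes its contest with a′. Since b takes at most one contest, a = a′. Hence a is the lowest member of A_i in one of the k rankings, which proves the claim.

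Each of the k − 1 candidates z_{i,j} must concede to a member of B_i. So at most one of x_i and ¬x_i does. Set that literal to true. If neither does, set the variable arbitrarily.

Now take a clause c. It concedes to some o_{c,ℓ}. This occurrence must concede its only other contest, which is with ℓ. Thus ℓ concedes at most deg(ℓ) − 1 contests to its occurrences. To meet its quota, ℓ must concede a contest in its own block, so ℓ is true. Hence φ is satisfied.

Conversely, fix a satisfying assignment. Use the following notation:

* T and F are the sets of true and false literals.
* O_T and O_F are the sets of their respective occurrences.
* Γ is the set of clause candidates.
* Z_j and Y_j consist of the candidates z_{i,j} and y_{i,j}, respectively, over all i. Their unions over j are Z and Y.
* B° is the set of all candidates b_{i,h}.

Order each listed set arbitrarily. For 1 ≤ j ≤ k − 1, let ranking j be

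$$T>O_T>\Gamma>O_F>F>Z\setminus Z_j>Y_j>Z_j>Y\setminus Y_j>B^\circ .$$

Let ranking k be

$$F>Z>B^\circ>T>O_T>\Gamma>O_F>Y .$$

All quotas are met:

* Each y_{i,j} takes only its contest with z_{i,j}. So both candidates meet their quotas.
* Each b_{i,h} takes only its contest with the true literal ℓ of variable i. So b_{i,h} meets its quota, and ℓ concedes t ≥ deg(ℓ) contests.
* Each false literal concedes to all its occurrences, because of ranking 1. Here we use k ≥ 2.
* Each member of O_T concedes to its literal, and each member of O_F concedes to its clause.
* Each clause has an occurrence in O_T and concedes to it. ∎

### 3.2 An election with k + 3 sincere voters

Let M = |X|.

**Two orders of the core.** Let R list the blocks consecutively, with clause blocks before variable blocks, and with incumbents before challengers inside each block. In every contest, the incumbent then precedes the challenger in R.

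Obtain R′ by exchanging the two parts of each block, keeping the order inside each part. The orders R and R′ disagree exactly on the contests inside blocks.

Let f(u) count the core candidates that precede u in R and have no contest with u. Then

$$f(u)+\delta(u)\le M-1. \tag{1}$$

For every occurrence o of a literal ℓ we also have

$$f(\ell)+\theta(\ell)\ \ge\ f(o)+1. \tag{2}$$

Indeed, the left side is at least the total number of candidates in clause blocks, and the right side is at most that number.

**Padding.** Define

$$g(u)=M-1-f(u)-\theta(u).$$

By (1), g(u) ≥ 0. By (2), g(o) ≥ g(ℓ) whenever o is an occurrence of ℓ.

For each u ∈ X create a set D_u of new candidates. Its size is g(u) − g(ℓ) if u is an occurrence of ℓ, and g(u) if u is not an occurrence. The members of D_u *target* u. If u is a literal, they also target all its occurrences. Thus exactly g(u) candidates target each u ∈ X. Let D be the union of the sets D_u.

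Create one more set Q of new candidates, with |Q| = M in the co-winner model and |Q| = M − 1 in the unique-winner model. The full candidate set is X ∪ D ∪ Q ∪ {p}, of size O(M²).

**Two almost opposite orders.** Let [u] denote D_u, in a fixed order, followed by u. For each literal ℓ with occurrences o_1, …, o_h, form the strings

$$S_\ell=[\ell][o_1]\cdots[o_h],\qquad S'_\ell=[\ell][o_h]\cdots[o_1].$$

For each core candidate u that is neither a literal nor an occurrence, put S_u = S′_u = [u].

Let S concatenate the strings S_u in any order, and let S′ concatenate the strings S′_u in the opposite order. Both are orders of X ∪ D. By construction:

> A candidate a precedes a core candidate b in both S and S′ exactly when a targets b, or b is an occurrence of the literal a.

In particular, S and S′ disagree on every pair of core candidates other than a literal and one of its own occurrences.

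**The sincere votes.** Fix arbitrary orders of Q and D.

| Number of voters | Vote |
|---|---|
| k | R > Q > p > D |
| 1 | R′ > Q > p > D |
| 1 | Q > p > S |
| 1 | p > S′ > Q |

Let N(a,b) be the number of sincere voters ranking a above b. The properties above give:

| Pair (a,b) | N(a,b) |
|---|---|
| a, b ∈ X, with a after b in R | 2 if they have a contest, otherwise 1 |
| a ∈ D, b ∈ X | 2 if a targets b, otherwise at most 1 |
| a ∈ Q, b ∈ X | 1 |
| a ∈ D, b ∈ Q ∪ {p} | at most 1 |
| a = p, b ∈ X | 2 |
| a = p, b ∈ Q | 1 |

**Correctness.** There are 2k + 3 voters in total, so there are no ties and α is irrelevant. Winning a pairwise comparison requires k + 2 votes.

If N(a,b) ≤ 1, then b defeats a however the manipulators vote. If N(a,b) = 2, then a defeats b exactly when all manipulators rank a above b. In particular, the majority outcome of each contest is the outcome defined in Section 3.1.

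Since the manipulators rank p first, p is defeated exactly by the members of Q. In either winner model, the manipulation therefore succeeds exactly when every other candidate suffers at least M defeats.

Each member of Q is defeated by all M core candidates. Each member of D is defeated by the at least M candidates in Q ∪ {p}. So only the core matters.

A core candidate u is defeated by p, by the f(u) earlier core candidates with which it has no contest, and in each contest it concedes. Its only other possible defeats come from the g(u) candidates that target it. Its number of defeats is thus at most

$$1+f(u)+g(u)+\operatorname{conc}(u)=M+\operatorname{conc}(u)-\theta(u). \tag{3}$$

Equality holds if all manipulators rank D above X.

By (3), a successful manipulation restricts to k rankings of X that meet all quotas. Conversely, any k such rankings become a successful manipulation when prefixed by p > D > Q. Lemma 7 now gives NP-hardness for n = k + 3 and every α.

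### 3.3 An election with k + 4 sincere voters

Now let α = 1/2. Define a candidate's *deficit* as the number of defeats it suffers plus half its number of ties. Its score is m − 1 minus its deficit.

Put χ(u) = δ(u) for challengers and χ(u) = 0 for incumbents. Make three changes to the construction.

1. Use g(u) = 2(M − 1 − f(u)) − χ(u) − θ(u).
2. Take |Q| = 2M in the co-winner model and |Q| = 2M − 1 in the unique-winner model.
3. Add the sincere vote p > R > Q > D.

The sets D_u are still well defined. First, g(u) ≥ 0 by (1), since χ(u) and θ(u) are both at most δ(u). Second, for an occurrence o of ℓ, inequality (2) and χ(ℓ) ≥ θ(ℓ) give

$$g(o)-g(\ell)=2f(\ell)+\chi(\ell)+\theta(\ell)-2f(o)-1>0.$$

In the table of values N(a,b), only the last two rows change. They become 3 and 2, respectively.

There are now 2k + 4 voters. If N(a,b) ≤ 1, then b still defeats a. If N(a,b) = 2, then a ties b when all manipulators rank a above b, and otherwise b defeats a.

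So p defeats every member of X ∪ D and ties every member of Q. Its deficit is |Q|/2. Deficits are multiples of 1/2, so the manipulation succeeds exactly when every other candidate has deficit at least M. As before, this always holds for Q and D.

In a contest, an incumbent incurs deficit 1/2 if it concedes and 0 otherwise. A challenger incurs deficit 1 if it concedes and 1/2 otherwise. Each candidate targeting u contributes at most 1/2 to u's deficit. The deficit of a core candidate u is therefore at most

$$1+f(u)+\frac{g(u)}2+\frac{\chi(u)+\operatorname{conc}(u)}2
= M+\frac{\operatorname{conc}(u)-\theta(u)}2 .$$

Equality holds when all manipulators rank D above X. As in Section 3.2, a successful manipulation exists exactly when the quotas can be met. Lemma 7 gives NP-hardness for n = k + 4.

Finally, adding two opposite sincere votes changes no margin. The cases n = k + 3 and n = k + 4 therefore extend to all larger n of the respective parity. This proves Theorem 2. ∎

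## 4. Remaining questions

For the standard rule in the co-winner model, the bound n ≥ k + 3 is within two of the best possible. If n ≤ k, the answer is always yes: n manipulators cancel the sincere votes, and any others rank p first. Since k = 1 is polynomial [1], the only undecided cases are n ∈ {k+1, k+2} with k ≥ 2.

The algorithm of Theorem 1 is doubly exponential in m. Theorem 2 rules out a polynomial dependence on m unless P = NP. Whether time 2^{poly(m)} · poly(input length) is achievable remains open.
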